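# Multi-level Transition Probabilities for Small Avoided Crossings: Allowed and Forbidden Transitions in All Parameter Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scattering matrix of an $N$-level system with Hamiltonian $V(t)+\varepsilon W(t)$, $V$ diagonal, when the adiabatic parameter $h$ and the coupling $\varepsilon$ tend to zero independently. The coefficients are rational, and the levels cross in pairs, at real or complex times, with arbitrary contact order. For any $M$, every entry equals, up to $O(e^{-M/h})$, a finite sum of products of two-level amplitudes. The coefficients of the sum are integers read off from a Stokes graph of $V$. This covers the forbidden transitions, which no sequence of real crossings produces. For polynomial levels with transversal crossings we obtain a formula in Gamma functions and, for almost every coupling, the exact exponential rate of every transition.

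## 1. Introduction

A slowly driven quantum system changes its energy level mostly where two levels come close. For two levels, the probability of such a change is understood in great detail. Most systems have more levels, and one would like to know the probability of every transition between them, however unlikely. We study this question for
$$ih\frac{d\psi}{dt}=H(t;\varepsilon)\psi,\qquad H(t;\varepsilon)=V(t)+\varepsilon W(t),\qquad V=\operatorname{diag}(V_1,\dots,V_N),\tag{1.1}$$
where $h$ and $\varepsilon$ are small and unrelated.

For $N=2$ the theory begins with Landau and Zener [La, Ze]. Transversal crossings are treated rigorously in [Ha, J1, CLP]. Dykhne's formula [Dy] for complex crossings is proved in [JKP] under a geometric hypothesis. A crossing of order $m$ is non-adiabatic when $\varepsilon\ll h^{m/(m+1)}$ and adiabatic when $\varepsilon\gg h^{m/(m+1)}$, the latter case being the subject of [Wa]. Higuchi and Watanabe [HW], whose paper is our starting point, compute the interference of several tangential crossings when each is in one of these two regimes.

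For $N\ge3$, the usual approximation multiplies the $2\times2$ transfer matrices of the real crossings. Call a transition *forbidden* if no chronological sequence of real crossings produces it. The approximation then gives zero, while the true amplitude is exponentially small. The complex WKB method needs paths on which $N-1$ phase differences are monotone simultaneously, and in general there are none. For fixed $\varepsilon$, Joye [J2] obtained certain entries attached to chains of real avoided crossings, and Joye and Pfister [JP] obtained all entries for a class of three-level examples. A general rule is discussed heuristically in [WM], and the lack of a Dykhne formula for three levels is noted in [ChS].

The expected mechanism is due to Berk, Nevins and Roberts [BNR]: where two Stokes curves meet, a new one is born. Aoki, Kawai and Takei [AKT] applied it, within exact WKB analysis, to three levels with $\varepsilon\sim h^{1/2}$. Iterating it gives the spectral networks of [GMN]. Kuwagaki [Ku] proves that these networks exist for simple turning points, and formulates their relation to actual solutions as a conjecture. Analytic results in higher rank include [Ne] and Simpson's work on monodromy [S1, S2], of which [S1] corresponds to $\varepsilon=h$. None of these results is uniform in two parameters.

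Our first result, Theorem 1, gives every entry of the scattering matrix of (1.1), for any $N$ and any contact orders, with no relation between $\varepsilon$ and $h$ and no hypothesis on the global Stokes geometry. Our second result, Theorem 2, makes the leading term explicit for polynomial levels with transversal crossings, and shows that its exponent is attained. In Example 2.6 a new Stokes curve carries the leading term. There, first-order perturbation theory gives the wrong exponential rate even if $\varepsilon$ is an arbitrarily high power of $h$. We assume rational coefficients, and we do not treat points where more than one pair of levels meets.

The proof uses neither global monotone paths nor Borel summation. We compare the propagator with a transport built from the Stokes graph, and we improve the comparison by iteration. Suppose the two agree up to $e^{-\lambda/h}$. On each small disc, a correction of the same size, which also adjusts the two-level amplitudes, removes the error. On overlaps the corrections differ by almost parallel matrices. Their off-diagonal entries are smaller by a fixed factor $e^{-\eta/h}$, because the real part of a phase difference has no local extremum. Their diagonal entries are absorbed into normalizations. Thus $\lambda$ increases by a fixed amount.

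Several ideas are borrowed. The gain from shrinking a cover is that of the Cartan–Serre theorem [CS]. Exponential size is used as a valuation in [KNPS]. The construction of the graph follows [BNR, KS, GMN, Ku]. The local reduction is a two-parameter form of uniform simplification [Sb].

Section 2 states the results. Section 3 constructs local solutions, Section 4 proves the global connection formula, and Section 5 finishes the proofs. The appendices treat the Jost solutions and the Stokes graph.

## 2. Results

### 2.1 Assumptions and main result

**Condition 1.** $V$ and $W$ are rational in $t$, finite and Hermitian on $\mathbb R$, and $\|W\|\le C(1+\|V\|)$ on $\mathbb C$. The matrix $V$ is not constant and does not vanish at infinity. At infinity and at each pole, its leading Laurent coefficient has distinct diagonal entries.

Let $X\subset\mathbb C$ be the complement of the poles. Let $B\subset X$ be the finite set of *crossing points*, the zeros of the functions $V_j-V_k$, $j\ne k$.

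**Condition 2.** At each $b\in B$ exactly one pair of levels meets. The order of the zero is denoted by $m=m_b$.

On compact subsets of $X\setminus B$ and near infinity, $V_j$ continues for small $\varepsilon$ to a simple eigenvalue $E_j(t;\varepsilon)$ of $H$. Its eigenvector tends at infinity to a unit vector $e_j(\varepsilon)=e_j+O(\varepsilon)$. Fix real points $t_\ell<t_r$ with all real crossing points between them. The Jost solutions (Appendix A) are defined by
$$J^j_\bullet(t)\sim\exp\Big(-\frac ih\int_{t_\bullet}^tE_j\Big)e_j(\varepsilon),\qquad t\to-\infty\ (\bullet=\ell),\quad t\to+\infty\ (\bullet=r).$$

**Definition 2.1.** The scattering matrix $S=(s_{kj})$ is given by $J_\ell^j=\sum_ks_{kj}J_r^k$. The probability of the transition $j\to k$ is $P_{kj}(\varepsilon,h)=|s_{kj}|^2$.

**Cuts and phases.** From each crossing point and each pole we draw a half-line, called a cut. The cuts are parallel, disjoint and not horizontal. They go up from points with $\operatorname{Im}t>0$ and down from the others. On the cut plane put
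$$\phi_j(t;\varepsilon)=i\int_{t_\ell}^tE_j(s;\varepsilon)\,ds,\qquad\phi_j(t)=\phi_j(t;0),\qquad\phi=\operatorname{diag}(\phi_j).$$

**Stokes curves.** Fix $\theta\in(-\pi/2,\pi/2)$. A curve of type $j\to k$ is an oriented curve with a function $A$, its *action*, such that $dA=i(V_k-V_j)\,dt$ and $e^{-i\theta}A$ is positive and increasing. Its *weight* at a point is $\operatorname{Re}A$. The Stokes curves are generated by two rules.

* From each $b\in B$ start $2m+2$ *initial* curves, with $A(b)=0$.
* Suppose Stokes curves of types $j\to n$ and $n\to k$ pass through a point outside $B$, with actions $A$ and $A'$. Then a *new* curve of type $j\to k$ starts there, with action $A+A'$.

Arcs with the same position, type and action are identified. Let $\mathcal W_M$ be the union of the cuts and of the parts of weight at most $M$ of all Stokes curves.

Number the initial curves at $b$ by $l=0,\dots,2m+1$, counterclockwise from the cut. Name the two levels $j,k$ so that even curves have type $j\to k$. Odd curves then have type $k\to j$. Put $Z_b=\phi_j(b)-\phi_k(b)$, and take the local coordinate $z$ with
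$$\phi_k-\phi_j+Z_b=\frac{z^{m+1}}{m+1},\qquad\arg z=\frac{\theta+l\pi}{m+1}\ \text{ on curve }l.\tag{2.1}$$

**Transfer matrices.** Let $\mathsf e_{kj}$ be the matrix units. To a crossing of an edge of $\mathcal W_M$ from its right to its left we attach the following matrix, and to the opposite crossing its inverse. Cuts are oriented towards infinity.

* An edge of type $j\to k$ carries $I+x\,\mathsf e_{kj}$, where $x$ is the sum of the *multipliers* of the Stokes curves along it. Near $b$, the multiplier of curve $l$ is an indeterminate $x_{b,l}$, and we write $T_{b,l}$ for the matrix.
* The cut from $b$ carries the diagonal matrix $Q_b$ with $q_b$ in position $j$, $q_b^{-1}$ in position $k$, and $1$ elsewhere.
* The cut from a pole $p$ carries $\operatorname{diag}(y_{p,1},\dots,y_{p,N})$.

Let $\mathfrak R$ be the quotient of $\mathbb Z[x_{b,l},q_b^{\pm1},y_{p,n}^{\pm1}]$ by the relations
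$$Q_bT_{b,2m+1}\cdots T_{b,0}=I\qquad(b\in B).\tag{2.2}$$
This ring is graded by the complex degrees
$$\deg x_{b,l}=(-1)^lZ_b,\qquad\deg q_b=0,\qquad\deg y_{p,n}=i\oint_pV_n\,dt.$$
A term of degree $Z$ in the $(k,j)$ entry of a matrix has, by definition, action $Z+\phi_k(t)-\phi_j(t)$ at $t$. Its weight is the real part of its action.

**Proposition 2.2.** *For all but countably many $\theta$, and then all but countably many directions of the cuts, each $\mathcal W_M$ is a finite graph. Near $b$ it consists of the cut and the initial curves. There is a unique choice of multipliers in $\mathfrak R$, each having the action of its curve, such that the product of the transfer matrices around every vertex outside $B$ is $I$ up to terms of weight at least $M$. The multipliers do not depend on $M$.*

We fix such an angle and such cuts. At an ordinary intersection of two curves, the new multiplier is $\pm$ the product of the old ones.

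Let $\mathcal C$ be the real axis, indented slightly upwards at the real vertices of $\mathcal W_M$. Multiply the transfer matrices met along $\mathcal C$, later factors standing on the left. Since $\operatorname{Re}\phi(t)=0$ on $\mathbb R$, all degrees that occur have $\operatorname{Re}Z\ge0$, and the terms with $\operatorname{Re}Z<M$ do not change when $M$ grows. We obtain a formal matrix
$$\mathbf S=(\mathbf s_{kj}),\qquad\mathbf s_{kj}=\sum_Z\mathbf s_{kj}^Z,\qquad\mathbf s_{kj}^Z\in\mathfrak R\text{ of degree }Z,$$
with finitely many terms in each half-plane $\operatorname{Re}Z\le M$. It does not depend on $W$, $\varepsilon$ or $h$.

**Local amplitudes.** The model at a crossing of order $m$ is
$$h\frac{du}{d\zeta}=\mathcal N(\zeta)u,\qquad\mathcal N=\begin{pmatrix}f/2&\alpha\\\beta&-f/2\end{pmatrix},\tag{2.3}$$
where $f,\alpha,\beta$ are polynomials with $\deg(f-\zeta^m)\le m-2$ and $\deg\alpha,\deg\beta\le m-1$. Let $\Theta$ be the primitive of $\sqrt{f^2/4+\alpha\beta}\sim\zeta^m/2$ that has at infinity the form
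$$\Theta=(\text{polynomial without constant term})+h\nu\log\zeta+O(1/\zeta).$$
This also defines $\nu$. For $l\in\mathbb Z$, let $u_l$ be the solution that decays along $\arg\zeta=l\pi/(m+1)$. It is normalized there by $u_l\sim e^{-\Theta/h}\,{}^t(0,1)$ for even $l$ and by $u_l\sim e^{\Theta/h}\,{}^t(1,0)$ for odd $l$. The Stokes multipliers $\sigma_l$ are defined by
$$u_{l-1}=u_{l+1}+\sigma_lu_l.\tag{2.4}$$

**Proposition 2.3.** *Write (1.1) near $b$ as $h\,d\psi/dz=K\psi$. For small $\varepsilon$ and $h\ge0$ there are, on a fixed neighborhood of $z=0$, holomorphic functions $R=I+O(\varepsilon)$ and $\zeta=z+O(\varepsilon)$, a holomorphic diagonal matrix $\Lambda$ with $\Lambda_j=\Lambda_k$, and a matrix $\mathcal N_b$ as in (2.3), acting on the components $(j,k)$, such that*
$$R^{-1}(KR-hR')=\Lambda+\zeta'\mathcal N_b(\zeta)+O(e^{-c_0/h}),\qquad c_0>0.$$
*These objects differ by $O(\varepsilon h)$ from their values at $h=0$, which are holomorphic in $\varepsilon$. One has $f=\zeta^m+O(\varepsilon)$. Up to $O(\varepsilon^2+\varepsilon h)$, $\alpha$ and $\beta$ are the Taylor polynomials of $-i\varepsilon W_{jk}\,dt/dz$ and $-i\varepsilon W_{kj}\,dt/dz$.*

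Write $\sigma_{b,l}$ and $\nu_b$ for the quantities attached to $\mathcal N_b$. Comparing eigenvalues at $h=0$ shows that
$$Z_b(\varepsilon):=2\Theta(\zeta(z))\big|_{h=0}-\phi_k(t;\varepsilon)+\phi_j(t;\varepsilon)\tag{2.5}$$
is independent of $t$ in a slit annulus around $b$. It is holomorphic in $\varepsilon$, and $Z_b(0)=Z_b$.

**Theorem 1.** *Assume Conditions 1 and 2. There is $\eta>0$ with the following property. For every $M>0$ there is $\varepsilon_0>0$ such that, for all $\varepsilon,h\in(0,\varepsilon_0]$ and all $j,k$,*
$$s_{kj}(\varepsilon,h)=e^{-\phi_k(t_r;\varepsilon)/h}\big(1+O(\varepsilon+h)\big)\sum_{\operatorname{Re}Z\le M}\mathbf s_{kj}^Z+O(e^{-M/h}).\tag{2.6}$$
*Here the generators of $\mathfrak R$ are given numerical values, the same for all entries, which satisfy (2.2) and*
$$\begin{aligned}x_{b,l}&=\big(\sigma_{b,l}+O(e^{-\eta/h})\big)\exp\Big(-(-1)^l\Big[\frac{Z_b(\varepsilon)}h+\kappa_b\Big]\Big),\qquad\kappa_b=O(\varepsilon+h),\\q_b&=e^{2\pi i\nu_b}\big(1+O(e^{-\eta/h})\big),\qquad y_{p,n}=\exp\Big(-\frac ih\oint_pE_n\,dt+O(\varepsilon+h)\Big).\end{aligned}\tag{2.7}$$

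**Remark 2.4.** The part of $\mathbf S$ with $\operatorname{Re}Z=0$ is the chronological product of $2\times2$ matrices over the real crossings. If $V$ is a polynomial and $B\subset\mathbb R$, all degrees are imaginary and there are no other terms. This confirms the conclusion of [AKT] that new Stokes curves do not contribute in that case.

**Remark 2.5.** For $m=1$ one has $\nu=\alpha\beta/h$ and
$$\sigma_0=\frac{i\sqrt{2\pi}\,\beta\,h^{\nu-1/2}}{\Gamma(1-\nu)},\qquad\sigma_1=-\frac{\sqrt{2\pi}\,\alpha\,h^{-\nu-1/2}e^{-i\pi\nu}}{\Gamma(1+\nu)}.\tag{2.8}$$
By Proposition 2.3,
$$\nu_b=\frac1{4\pi h}\oint_b(E_k-E_j)\,dt+O(\varepsilon^2)=\frac{\varepsilon^2}h\big(\nu_b^0+O(\varepsilon+h)\big),\qquad\nu_b^0=\frac{iW_{jk}W_{kj}}{V_k'-V_j'}(b).$$
For any $m$, suppose that $\mu_m=\varepsilon h^{-m/(m+1)}$ and $\varepsilon^2h^{-1}\log h$ tend to zero. Then, for even $l$,
$$|\sigma_l|=2\sin\frac\pi{m+1}\,(m+1)^{\frac1{m+1}}\,\Gamma\Big(\frac{m+2}{m+1}\Big)|\beta(0)|\,h^{-\frac m{m+1}}+o(\mu_m).\tag{2.9}$$
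For odd $l$, replace $\beta$ by $\alpha$. Formulas (2.8) and (2.9) are proved in Section 3.2.

### 2.2 Forbidden transitions

Put
$$\gamma_{kj}=\inf\{\operatorname{Re}Z:\ \mathbf s_{kj}^Z\ne0\}.$$
Suppose that $V$ is a polynomial and that all crossings are transversal. Then (2.2) is equivalent to
$$x_{b,2}=-q_bx_{b,0},\qquad x_{b,3}=-q_b^{-1}x_{b,1},\qquad x_{b,0}x_{b,1}=q_b^{-1}-1.\tag{2.10}$$
For $\mathbf n\in\mathbb Z^B$ put
$$x^{\mathbf n}=\prod_{n_b>0}x_{b,0}^{n_b}\prod_{n_b<0}x_{b,1}^{-n_b},$$
and define $\sigma^{\mathbf n}$ in the same way from (2.8). By (2.10) there is a unique expansion $\mathbf s_{kj}=\sum_{\mathbf n}\Omega_{\mathbf n}(q)\,x^{\mathbf n}$, where the $\Omega_{\mathbf n}$ are Laurent polynomials with integer coefficients. Write $\mathbf n\cdot Z=\sum n_bZ_b$. Let $\mathcal L_{kj}$ be the finite set of $\mathbf n$ with $\Omega_{\mathbf n}\ne0$ and $\operatorname{Re}\mathbf n\cdot Z=\gamma_{kj}$.

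**Theorem 2.** *Assume Conditions 1 and 2, that $V$ is a polynomial of degree $d$, and that all $m_b=1$. Then every $\gamma_{kj}$ is finite. There is $\eta'>0$ such that, for all small $\varepsilon$ and $h$,*
$$s_{kj}=e^{-\phi_k(t_r;\varepsilon)/h}\sum_{\mathbf n\in\mathcal L_{kj}}\Omega_{\mathbf n}(e^{2\pi i\nu})\,\sigma^{\mathbf n}\,e^{-\mathbf n\cdot Z(\varepsilon)/h}\big(1+O(\varepsilon+h)\big)+O\big(e^{-(\gamma_{kj}+\eta')/h}\big).\tag{2.11}$$
*For almost every Hermitian polynomial $W$ of degree at most $d$ with zero diagonal, there is $\varkappa\in\mathbb R$ such that*
$$0<\limsup_{h\to0}\,h^{-\varkappa}e^{2\gamma_{kj}/h}P_{kj}(\sqrt h,h)<\infty.\tag{2.12}$$

Formula (2.11) holds across the non-adiabatic, critical and adiabatic regimes, up to fixed small $\varepsilon$. Its remainder can dominate near a zero of the sum, or if $\varepsilon$ is itself exponentially small in $1/h$.

**Example 2.6 (a tangential and a complex crossing).** Let $a>0$ be small, and take
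$$V_1=\tfrac12(t-a)^2,\qquad V_2=0,\qquad V_3=1+t^2,\qquad W_{jk}=1-\delta_{jk}.$$
Levels 1 and 2 touch at $t=a$. The exponentially small transition $2\to3$, caused by the crossing point $i$, takes place earlier, at $t=0$. The process $1\to2\to3$ is therefore in the wrong order. Nevertheless a new Stokes curve carries it, and it dominates. One has $\gamma_{31}=2/3$, and the leading term of $\mathbf s_{31}$ is a single product $\pm x_{i,l}\,x_{a,l'}$. For $\varepsilon=h^\rho$ with any $\rho>2/3$,
$$P_{31}=\big(3\pi\,6^{2/3}\,\Gamma(4/3)^2+o(1)\big)\,\varepsilon^4h^{-7/3}e^{-4/(3h)}.\tag{2.13}$$
The first-order amplitude is an Airy integral with exponent $\frac{2\sqrt2}3(1-a^2)^{3/2}>\frac23$. It is exponentially smaller than the true amplitude.

## 3. Construction of local solutions

### 3.1 Away from the crossing points

We measure lengths in $X$ by the complete metric $\varrho\,|dt|$, where $\varrho=1+\|V\|$. Condition 1 gives
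$$\|V'\|\le C\varrho^2\ \text{ on }X,\qquad|V_j-V_k|\ge c_{\mathcal U}\,\varrho\ \text{ outside any neighborhood }\mathcal U\text{ of }B.\tag{3.1}$$
Put $D(t_0,r)=\{|t-t_0|<r/\varrho(t_0)\}$, and write $nD$ for the concentric disc that is $n$ times larger than $D$. By (3.1), $1/\varrho$ is Lipschitz. So for small $r$, independent of $t_0$, the disc $D(t_0,r)$ lies in $X$ and $\varrho/\varrho(t_0)\in[\frac12,2]$ on it.

**Lemma 3.1.** *Given $\mathcal U$, there is $r>0$ such that on each $D(t_0,r)$ with $t_0\notin\mathcal U$, equation (1.1) has a fundamental solution $(I+O(\varepsilon))e^{-\phi(t;\varepsilon)/h}$, uniformly in $h$. Here $\phi$ is any holomorphic branch.*

*Proof.* Let $\Xi=I+O(\varepsilon)$ be a holomorphic matrix of eigenvectors, and put $\phi_{kj}=\phi_k-\phi_j$. Then $\Xi ge^{-\phi/h}$ is a solution if
$$g_{kj}(t)=\delta_{kj}-\int_{t_{kj}}^te^{-(\phi_{kj}(t;\varepsilon)-\phi_{kj}(s;\varepsilon))/h}\,(\Xi^{-1}\Xi'g)_{kj}(s)\,ds.\tag{3.2}$$
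By (3.1), for small $r$ and $\varepsilon$ and for $k\ne j$, we have $|(t-t_0)\phi_{kj}''/\phi_{kj}'|<1$ on the closed disc. Hence $\phi_{kj}$ maps the disc injectively onto a convex set. Let $t_{kj}$ minimize $\operatorname{Re}\phi_{kj}$, and integrate along preimages of segments. For $k=j$ take $t_{jj}=t_0$. The exponential has modulus at most one, so the integral operator has norm $O(\varepsilon)$ on bounded holomorphic functions. ∎

### 3.2 The model equation

**Lemma 3.2.** *Let the coefficients of $f-\zeta^m$, $\alpha$ and $\beta$ be $O(\varepsilon)$. The formula that normalizes $u_l$ holds with relative error $O(\varepsilon/|\zeta|)$, uniformly in $h$, on closed subsectors of*
$$\Big|\arg\zeta-\frac{l\pi}{m+1}\Big|<\frac{3\pi}{2(m+1)},$$
*outside any fixed disc around $0$. Moreover, (2.4) holds, $u_{l+2m+2}=e^{-(-1)^l2\pi i\nu}u_l$, and $|\sigma_l|\le e^{o(1)/h}$ as $(\varepsilon,h)\to0$.*

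*Proof.* Outside a fixed disc, $\mathcal N$ is diagonalized by a matrix $\Xi=I+O(\varepsilon/\zeta)$ with $\Xi'=O(\varepsilon/\zeta^2)$, and $2\Theta'=\zeta^m(1+O(\varepsilon/\zeta^2))$. In the variable $w=(-1)^l\zeta^{m+1}$ the sector is $|\arg w|<3\pi/2$. Each of its points is reached from $w=+\infty$ by a polygon that avoids $0$ and on which $\operatorname{Re}w$ decreases strictly. For small $\varepsilon$, $\operatorname{Re}\Theta$ is monotone on this polygon. The relevant column of (3.2), with base point at infinity, then gives the estimate.

Letting $\zeta\to\infty$ shows that $u_{l-1}$ and $u_{l+1}$ have the same Wronskian $\pm1$ with $u_l$. This gives (2.4), with $\sigma_l=\pm\det(u_{l-1},u_{l+1})$. Evaluating this determinant at a fixed, arbitrarily small point of $\arg\zeta=l\pi/(m+1)$ gives the bound on $\sigma_l$. The periodicity follows from the normalization. ∎

The substitution $\zeta\mapsto h^{1/(m+1)}\zeta$ reduces (2.3) to $h=1$. It multiplies the coefficients of $\zeta^n$ by $h^{(n-m)/(m+1)}$, and $\sigma_l$ is $h^{(-1)^l2\nu/(m+1)}$ times the rescaled multiplier.

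For $m=h=1$, the first components of $u_{\mp1}$, $u_0$ and $u_2$ are the parabolic cylinder functions
$$e^{\mp i\pi\nu/2}D_\nu(\pm i\zeta),\qquad-\alpha D_{-\nu-1}(\zeta),\qquad\alpha e^{-i\pi\nu}D_{-\nu-1}(-\zeta).$$
Then (2.8) follows from the classical identity
$$\sqrt{2\pi}\,D_n(\zeta)=\Gamma(n+1)\big[e^{i\pi n/2}D_{-n-1}(i\zeta)+e^{-i\pi n/2}D_{-n-1}(-i\zeta)\big].$$

For any $m$, the construction shows that the rescaled multipliers are holomorphic in the small rescaled coefficients. If $\alpha=0$, the odd multipliers vanish and the even ones equal $h^{-1}\int\beta e^{2\Theta/h}d\zeta$, taken from direction $l-1$ to direction $l+1$. The case $\beta=0$ is symmetric. This determines the linear part, and (2.9) follows because $\nu=O(\varepsilon^2/h)$.

### 3.3 Proof of Proposition 2.3

Let $\mathcal B$ be the Banach algebra of power series with norm $\sum|a_n|\rho_0^n$, where $\rho_0$ is small. We replace $h\,d/dz$ by a bounded operator $L$ on $\mathcal B$, regarded as a parameter, and solve
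$$K(I+\mathsf r)-L\mathsf r=(I+\mathsf r)\big(\Lambda+\zeta'\mathcal N(\zeta)\big).\tag{3.3}$$
The unknowns are an off-diagonal matrix $\mathsf r$ over $\mathcal B$, a diagonal matrix $\Lambda$ over $\mathcal B$ with $\Lambda_j=\Lambda_k$, a series $\zeta$ with $\zeta'\in\mathcal B$, and the coefficients of $\mathcal N$. The equation is polynomial in them.

At $\varepsilon=0$ the matrix $K=K_0$ is diagonal, and $(K_0)_{jj}-(K_0)_{kk}=z^m$ by (2.1). So for every $L$ there is a solution with $\mathsf r=0$, $\zeta=z$, $f=\zeta^m$ and $\alpha=\beta=0$. At $L=0$ the differential with respect to the unknowns is
$$[K_0,\dot{\mathsf r}]-\dot\Lambda-\tfrac12(z^m\dot\zeta)'(\mathsf e_{jj}-\mathsf e_{kk})-\dot{\mathcal N}(z).$$
It is an isomorphism, for the following reasons.

* Its $(j,k)$ entry is $z^m\dot{\mathsf r}_{jk}-\dot\alpha$, which is division with remainder. The $(k,j)$ entry is similar.
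* The other off-diagonal entries are multiplications by units of $\mathcal B$.
* On the diagonal, $(z^m\dot\zeta)'$ supplies the powers $z^n$ with $n\ge m-1$, and $\dot f$ supplies the lower ones. The remaining components come from $\dot\Lambda$.

The implicit function theorem gives a solution that is holomorphic in $(\varepsilon,L)$ near $(0,0)$. It is within $O(\varepsilon)$ of the solution at $\varepsilon=0$.

Now take $Lz^n=hnz^{n-1}$ for $n\le c/h$, and $Lz^n=0$ otherwise. Then $\|L\|\le c/\rho_0$, which is small if $c$ is small. On $|z|\le\rho_0/2$ the difference $h\mathsf r'-L\mathsf r$ is exponentially small. This proves the normal form, with $R=I+\mathsf r$.

The solution for $L=0$ can also be constructed with radius $2\rho_0$. It therefore solves (3.3), for our $L$, up to $O(\varepsilon h)$. Since the differential is uniformly invertible, the two solutions differ by $O(\varepsilon h)$. Linearizing in $\varepsilon$ at $L=0$ gives the formulas for $\alpha$ and $\beta$. ∎

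If $W$ has zero diagonal, the same linearization shows that $\zeta$ and $f$ have no term linear in $\varepsilon$, and neither has $E_n$. In that case $Z_b(\varepsilon)=Z_b+O(\varepsilon^2)$.

## 4. Connection formulas

### 4.1 The global connection formula

In this section all quantities are germs of functions of $(\varepsilon,h)$ at $(0,0)$. Points and paths are fixed, and the neighborhood on which an estimate holds may depend on them. Put
$$v(f)=\liminf_{(\varepsilon,h)\to0}\big(-h\log\|f\|\big),\qquad f=\mathcal O_\lambda\iff v(f)\ge\lambda.$$
Finite sums preserve $\mathcal O_\lambda$, and the indices add under products. A factor $e^{O(\varepsilon)/h}$ is $\mathcal O_0$, which is why the regimes need not be distinguished. The letter $C$ denotes constants independent of $M$ and of the radii and the mesh chosen below.

Fix $M\ge2$. A *datum* is a ring homomorphism $\xi$ from $\mathfrak R$ to germs such that $\xi(x)=\mathcal O_{\operatorname{Re}\deg x}$ for homogeneous $x$. Two data are *$\lambda$-close* if $\xi(x)-\xi'(x)=\mathcal O_{\lambda+\operatorname{Re}\deg x}$. Both properties need only be checked on the generators.

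A path is *generic* if its ends are off $\mathcal W_M$, it avoids the vertices, and it crosses the edges transversally, finitely many times. For such a path $c$ from $s$ to $t$, let $U(c)$ be the propagator of (1.1) and $T(c)$ the product of the transfer matrices. Put
$$F(c)=e^{-\phi(t;\varepsilon)/h}\,\xi(T(c))\,e^{\phi(s;\varepsilon)/h}.$$
This is a product of three kinds of factors. There are diagonal exponentials along the subarcs. There is a factor $I+\mathcal O_w$ at each Stokes edge, where $w$ is the least weight there. At each cut there is a diagonal factor that is $\mathcal O_0$ together with its inverse. With Gronwall's inequality for $U$, this gives
$$U(c),\,F(c)=\mathcal O_{-\ell(c)},\qquad\ell(c)=\int_c\max_n|\operatorname{Im}(V_n\,dt)|.\tag{4.1}$$

A closed path in a small disc $D(t_0,r)$ is homotopic, in the complement of the vertices, to a product of loops of length at most $Cr$ around single vertices. By (2.2) and Proposition 2.2, such a path satisfies
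$$F(c)=I+\mathcal O_{M-Cr}.\tag{4.2}$$
For nearby points we write $U(t,s)$ and $F(t,s)$, using a generic path close to the segment.

A *net* of mesh $\omega$ is a locally finite subset of $X\setminus\mathcal W_M$ at distance less than $\omega$ from every point of $X$. We also require it to contain real points arbitrarily far to the left and to the right.

**Theorem 3.** *There are a net, matrices $G(t)=I+O(\varepsilon+h)$ at its points, and a datum satisfying (2.7) with $\eta$ independent of $M$, such that*
$$U(c)G(s)=G(t)F(c)+\mathcal O_{M-2-\ell(c)}$$
*for every generic path $c$ from a net point $s$ to a net point $t$.*

We say that $(G,\xi)$ has *accuracy* $\lambda$ if $G=I+O(\varepsilon+h)$ and $U(c)G(s)=G(t)F(c)+\mathcal O_\lambda$ for all generic paths of length at most $3\omega$ between net points. Cut a longer path into pieces of length at most $\omega$, and join the division points to the net. A telescoping sum and (4.1) then give
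$$U(c)G(s)=G(t)F(c)+\mathcal O_{\lambda-\ell(c)-C\omega}.\tag{4.3}$$
So it suffices to reach accuracy $M-1$.

**Covers.** By Appendix B there is $\delta_0\in(0,1)$ such that the only Stokes curves of weight less than $\delta_0$ are short, disjoint initial arcs. We take $\delta_0\le c_0$. A *cover of size $r$* is chosen in three steps.

1. Take $r\ll\delta_0$ and put $D_b=D(b,r)$. The discs $16D_b$ are disjoint, meet only their own cuts, and lie in the neighborhoods of Proposition 2.3.
2. Take $\delta>0$ such that $2\delta$ is less than $\delta_0$ and less than every weight outside $\bigcup\frac12D_b$.
3. Cover the rest of $X$, locally finitely, by *regular* discs $D=D(t_0,r')$ with $t_0\notin\bigcup D_b$. Here $r'\ll\min(\delta,r)$, the disc $16D$ misses every $\frac12D_b$, and Lemma 3.1 applies on $16D$.

By (3.1) we may also require the following. On every $16D$, each difference $V_n-V_{n'}$ that is nonzero at the center varies by less than one percent. None of these choices depends on $M$.

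For a disc $D$ of the cover, define $F_D$ on $16D$ like $F$, but keep only the cuts and, if $D=D_b$, the matrices $T_{b,l}$ on the initial curves. By (2.2), $F_D$ is independent of the path. It is diagonal, except for one $2\times2$ block when $D=D_b$. The omitted factors have weight at least $\delta_0$ in $16D_b$, and at least $2\delta$ in the other discs. Hence
$$F(t,s)-F_D(t,s)=\mathcal O_\delta,\qquad F(t,s)F_D(s,t)-I=\mathcal O_\delta.\tag{4.4}$$
Both expressions change by $\mathcal O_{\lambda+\delta}$ when $\xi$ is replaced by a $\lambda$-close datum.

*Local frames of level $\lambda$* for $\xi$ are matrices $G_D=I+O(\varepsilon+h)$, given at the net points of each $4D$, such that
$$U(t,s)G_D(s)=G_D(t)F(t,s)+\mathcal O_{\lambda+\delta}\ \text{ on }4D,\qquad G_D-G_{D'}=\mathcal O_\lambda\ \text{ on }4D\cap4D'.\tag{4.5}$$

### 4.2 Across the crossing points

**Proposition 4.1.** *There is $C$ with the following property. Let $\omega\ll r'$, and let $(G,\xi)$ have accuracy $\lambda$ with $Cr\le\lambda\le M-1$. Put $\lambda'=\lambda-C\omega$. Then some datum $\lambda'$-close to $\xi$ has local frames of level $\lambda'$.*

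*Proof.* The constant in $\lambda'$ may grow from line to line. Fix $D$, and a net point $t_0$ within $\omega$ of its center. "Parallel" refers to $F_D$.

*Step 1: reduction to $F_D$.* At the net points of $16D$ put
$$\Pi(t)=F(t,t_0)F_D(t_0,t),\qquad\tilde G=G\Pi,\qquad g(t)=\tilde G(t)^{-1}U(t,t_0)\tilde G(t_0)F_D(t_0,t).$$
If $u$ is a parallel column, then $\tilde Ggu$ is the restriction of an exact solution of (1.1). By (4.2) and (4.4), neighboring net points satisfy
$$U(t,s)\tilde G(s)=\tilde G(t)F_D(t,s)+\mathcal O_{\lambda'}.$$
Telescoping gives $g=I+\mathcal O_{\lambda-Cr}$. It follows that $g(t)-F_D(t,s)g(s)F_D(s,t)=\mathcal O_{\lambda'}$ for neighbors. For a chain of neighbors $s=s_0,\dots,s_n=t$ we obtain
$$g(t)-F_D(t,s)g(s)F_D(s,t)=\sum_iF_D(t,s_i)\,\mathcal O_{\lambda'}\,F_D(s_i,t).\tag{4.6}$$
The chain can follow any given path within distance $\omega$. By (4.1), estimating on the path instead of the chain costs only $C\omega$.

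*Step 2: different blocks.* Consider the entries $g_{nn'}$ with $n$ in one block of $F_D$ and $n'$ in another. All the functions $\operatorname{Re}(\phi_n-\phi_{n'})$ concerned, continued across the cuts, have the same nonzero gradient at the center of $D$. Take a net point $s$ about twelve radii from the center, in the direction opposite to this gradient. These functions then increase along every segment from $s$ to $4D$.

Consequently, along such a segment, the conjugations in (4.6) do not lower $v$ on this block. So on $4D$ this block of $g$ agrees, up to $\mathcal O_{\lambda'}$, with the parallel matrix that equals it at $s$.

Let $\mathsf c=\mathcal O_{\lambda-Cr}$ be the sum of these parallel matrices over all ordered pairs of different blocks. Replace $g$ by
$$g(I-\mathsf c)=g-\mathsf c+\mathcal O_{2\lambda-Cr}.$$
The conclusions of Step 1 persist. Now $g(t_0)=I+\mathcal O_{\lambda'}$, and the off-diagonal blocks of $g$ are $\mathcal O_{\lambda'}$ on $4D$. By (4.6), its $1\times1$ diagonal blocks are $1+\mathcal O_{\lambda'}$. If $D$ is regular, $\tilde Gg=\tilde G+\mathcal O_{\lambda'}$ therefore intertwines $U$ and $F_D$ exactly.

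*Step 3: the $2\times2$ block.* Let $D=D_b$, and let $\Sigma_l$ be the union of the two sectors adjacent to the initial curve $l$. In this step, $u_l$ denotes the parallel column that equals $e^{-(\phi_n(t;\varepsilon)-\phi_n(b))/h}e_n$ near that curve. Here $n=k$ for even $l$ and $n=j$ for odd $l$. Extend the family by $u_{l+2m+2}=\xi(q_b)^{-(-1)^l}u_l$. Then
$$u_{l-1}=u_{l+1}+\xi(x_{b,l})e^{(-1)^lZ_b/h}\,u_l\qquad(0\le l\le2m+1),\tag{4.7}$$
and the coefficient is $\mathcal O_0$.

Let $w_l$ be the parallel row supported on the components $j,k$ with $w_lu_l=0$ and $w_lu_{l\pm1}=1$. Put $\rho_l=(-1)^l\operatorname{Re}z^{m+1}/(m+1)$. On $\Sigma_l\cap\Sigma_{l\pm1}$,
$$v(w_l)+v(u_l)=v(u_l)-v(u_{l\pm1})=\rho_l,\qquad v(w_{l\pm1})+v(u_l)=0.\tag{4.8}$$
Multiply (4.6) by a parallel row $w$ and a parallel column $u$. It shows that the increment of $wgu$ along a path is $\mathcal O_{\lambda'+\mu}$, where $\mu$ is the minimum of $v(w)+v(u)$ on the path.

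Choose a disc $|z|\le R_0$ between $5D$ and $15D$. Let $t_l$ be a net point within $\omega$ of $z=R_0e^{il\pi/(m+1)}$, and put $\tau_l=-(w_lgu_l)(t_l)$. On the radius from $b$ to that point we have $\rho_l\ge0$, so $\tau_l=\mathcal O_{\lambda'}$.

From that point, every point of $\Sigma_l\cap4D$ is reached by a path in $\Sigma_l$ on which $\rho_l$ decreases. Indeed, if $\rho_l\ge0$ at the end point, take a segment in the variable $z^{m+1}$. Otherwise take two radii through $b$. Thus
$$w_lgu_l+\tau_l=\mathcal O_{\lambda'+\rho_l}\quad\text{on }\Sigma_l\cap4D.$$
Summing along radii from $b$ gives
$$w_{l\pm1}gu_l-1=\mathcal O_{\lambda'}\quad\text{on }\Sigma_l\cap\Sigma_{l\pm1}\cap4D.$$

Put $\hat u_l=u_l+\tau_lu_{l+1}$. Then $g\hat u_l=gu_l+\tau_lu_{l+1}+\mathcal O_{2\lambda-Cr}$. The rows $(w_{l\pm1},w_l)$ are dual to the columns $(u_l,u_{l\pm1})$, so the two estimates above control the components $j,k$ of $g\hat u_l-u_l$. Step 2 controls the other components. With (4.8) we find
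$$g\hat u_l-u_l=\mathcal O_{\lambda'+v(u_l)}\quad\text{on }\Sigma_l\cap4D.\tag{4.9}$$

The $\hat u_l$ lie in a two-dimensional space. They satisfy three-term relations whose coefficients differ by $\mathcal O_{\lambda'}$ from those in (4.7). Multiply $\hat u_1,\dots,\hat u_{2m+2}$ successively by constants $1+\mathcal O_{\lambda'}$, so that the relations take the form (4.7) exactly, with new values $\xi'(x_{b,l})$.

By construction, $\hat u_{2m+1}$ and $\hat u_{2m+2}$ are multiples of $\hat u_{-1}$ and $\hat u_0$. Taking determinants shows that the two factors are reciprocal. Call the first $\xi'(q_b)$. The new values satisfy (2.2). Doing this for every $b$, and keeping the $y_{p,n}$, defines a datum $\xi'$ that is $\lambda'$-close to $\xi$.

In each sector, consider the matrix that sends the two columns $u_l$ of that sector to $\tilde Gg\hat u_l$ and equals $\tilde Gg$ on the other coordinates. It intertwines $U$ and $F_D^{\xi'}$ exactly. By (4.9) it equals $\tilde G+\mathcal O_{\lambda'}$.

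*Step 4: return to $F$.* On a regular disc, $F_D^{\xi'}$ differs from $F_D^\xi$ only at the cuts. A locally constant diagonal factor $I+\mathcal O_{\lambda'}$ compensates for this. Thus every disc has an exact intertwiner $\tilde G+\mathcal O_{\lambda'}$ of $U$ and $F_D^{\xi'}$. Multiply it on the right by $(\Pi^{\xi'})^{-1}=\Pi^{-1}+\mathcal O_{\lambda'}$. The result is $G_D=G+\mathcal O_{\lambda'}$. By (4.2) it intertwines $U$ and $F^{\xi'}$ up to $\mathcal O_{M-Cr}$, and $M-Cr\ge\lambda'+\delta$. ∎

### 4.3 Between the discs

**Proposition 4.2.** *For each cover there is $\eta_*>0$, independent of $M$ and $\lambda$, with the following property. Let $\omega\ll\eta_*$ and $0\le\lambda\le M-1$, and let $\xi$ have local frames of level $\lambda$. Then some $(G,\xi')$ has accuracy $\lambda+\eta_*$. The datum $\xi'$ is obtained by conjugating the $T_{b,l}$ at each $b$ by one diagonal matrix, and by multiplying the matrices on the cuts from the poles by diagonal matrices. The logarithms of all these diagonal matrices are both $\mathcal O_\lambda$ and $O(\varepsilon+h)$.*

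*Proof.* Let $D\ne D'$ with $2D\cap2D'\ne\emptyset$. One of them, say $D$, is regular. Put $\mathsf a=G_D^{-1}G_{D'}-I=\mathcal O_\lambda$. By (4.4) and (4.5), on $4D\cap4D'$,
$$\mathsf a(t)=F_D(t,s)\,\mathsf a(s)\,F_D(s,t)+\mathcal O_{\lambda+\delta/2}.\tag{4.10}$$
Here $F_D$ is diagonal. So the diagonal entries of $\mathsf a$ are constant up to $\mathcal O_{\lambda+\delta/2}$.

Let $t\in3D\cap3D'$ and $n\ne n'$. The set $4D\cap4D'$ contains $D(t,r'/2)$. By (3.1), this disc contains a net point $s$ with
$$\operatorname{Re}\,i\int_s^t(V_n-V_{n'})\ge2\eta_*,$$
where $\eta_*\in(0,\min(r',\delta/4))$ depends only on the cover. Then (4.10) gives $\mathsf a_{nn'}(t)=\mathcal O_{\lambda+2\eta_*}$. Therefore
$$G_D^{-1}G_{D'}=e^{\kappa_{DD'}}+\mathcal O_{\lambda+2\eta_*}\quad\text{on }3D\cap3D',$$
where $\kappa_{DD'}$ is a constant diagonal matrix. Its entries lie in the additive group $\mathcal I$ of germs that are both $\mathcal O_\lambda$ and $O(\varepsilon+h)$.

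If three of the discs $2D$ meet, the corresponding discs $3D$ share a net point. Hence $\kappa$ is a Čech cocycle of the convex cover $\{2D\}$, with values in $(\mathcal I/\mathcal O_{\lambda+2\eta_*})^N$. For any coefficient group, the first cohomology of $X$ is generated by the classes dual to the cuts from the poles. So
$$\kappa_{DD'}=\chi_D-\chi_{D'}+\mathcal O_{\lambda+2\eta_*}.$$
Here $\chi_D$ is diagonal with entries in $\mathcal I$. It is constant on $2D$ except for jumps across those cuts, and the jumps do not depend on $D$.

Define $\xi'$ by $F_D^{\xi'}(t,s)=e^{-\chi_D(t)}F_D^\xi(t,s)e^{\chi_D(s)}$. This is the modification described in the statement, so $\xi'$ satisfies (2.2) and is $\lambda$-close to $\xi$. By (4.4) and the sentence after it, the same identity holds for $F$ on $2D$, up to $\mathcal O_{\lambda+\delta}$.

The matrices $G_De^{\chi_D}$ therefore intertwine $U$ and $F^{\xi'}$ up to $\mathcal O_{\lambda+\delta}$. They agree on overlaps up to $\mathcal O_{\lambda+2\eta_*}$. For each net point $t$ choose a disc $D\ni t$, and put $G(t)=G_D(t)e^{\chi_D(t)}$. The accuracy is at least $\lambda+2\eta_*-C\omega$. ∎

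### 4.4 Proof of Theorem 3

*The initial frames.* Define $\xi_0$ by
$$x_{b,l}=\sigma_{b,l}\,e^{-(-1)^lZ_b(\varepsilon)/h},\qquad q_b=e^{2\pi i\nu_b},\qquad y_{p,n}=\exp\Big(-\frac ih\oint_pE_n\,dt\Big).$$
By Lemma 3.2 these values satisfy (2.2), and $\xi_0$ is a datum. We show that it has local frames of level $0$.

The matrix on each cut is $\exp(-\frac ih\oint E\,dt)(I+O(\varepsilon))$, where $E=\operatorname{diag}(E_n)$ and the integral surrounds the origin of the cut. So on a regular disc, Lemma 3.1 gives an exact intertwiner $I+O(\varepsilon)$ of $U$ and $F_D$.

On $16D_b$, drop the exponentially small term in Proposition 2.3. With the model solutions $u_l$ of (2.3), the resulting system has the solutions
$$e^{\int\Lambda_j\,dz/h}\,e^{(-1)^lZ_b(\varepsilon)/2h}\,R\,u_l(\zeta),\qquad e^{\int\Lambda_n\,dz/h}\,R\,e_n\quad(n\ne j,k).$$
Choose the primitives so that they equal $-\frac12(\phi_j+\phi_k)(t;\varepsilon)$ and $-\phi_n(t;\varepsilon)$ up to $O(\varepsilon h)$. Between the curves $l$ and $l+1$ use $u_l$ and $u_{l+1}$. By Lemma 3.2 and (2.5), the resulting fundamental matrix is $(I+O(\varepsilon))e^{-\phi(t;\varepsilon)/h}$ at each net point. By (2.4), its jumps are $T_{b,l}$ and $Q_b$. Duhamel's formula shows that the factor $I+O(\varepsilon)$ intertwines $U$ and $F_D$ up to $\mathcal O_{c_0-Cr}$. Now (4.4) gives (4.5) with $\lambda=0$.

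*The iteration.* Take a first cover, with gain $\eta_1$ in Proposition 4.2. Take a second cover, of size $r$ with $Cr\le\eta_1$, and let $\eta_2$ be its gain. Finally take a net whose mesh $\omega$ is small compared with both gains.

Proposition 4.2, applied to the first cover and to $\xi_0$, gives accuracy $\eta_1$. It produces the terms $O(\varepsilon+h)$ in (2.7). Then apply Propositions 4.1 and 4.2 alternately on the second cover. Each round raises the accuracy by $\eta_2-C\omega\ge\eta_2/2$, and replaces the datum by an $(\eta_1/2)$-close one. After finitely many rounds the accuracy is at least $M-1$. The theorem follows from (4.3), with $\eta=\eta_1/4$. ∎

## 5. End of the proofs

### 5.1 Proof of Theorem 1

Let $\Psi_\bullet=G_\bullet e^{-\phi(t;\varepsilon)/h}$ be the fundamental solutions of Appendix A. The columns of $\Psi_\ell$ are the $J_\ell^j$, and those of $\Psi_r$ are $e^{-\phi_k(t_r;\varepsilon)/h}J_r^k$. Hence
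$$S=e^{-\phi(t_r;\varepsilon)/h}\,\Psi_r^{-1}\Psi_\ell.$$

Given $M$, choose $R_1\gg M$ and then $M'\gg R_1$. Apply Theorem 3 with $M'$. Let $d\ge0$ be the degree of $V$ at infinity, and put $w=t^{d+1}$. Take a real net point $t_+$ far to the right. Then the region $|w-w(t_+)|\le2R_1$ around it misses $\mathcal W_{M'}$, and Lemma A.1 applies there.

Put $\Delta_r=G_r^{-1}G$. It is $\mathcal O_{-1}$ at the net points of this region, and $\Delta_r(t_+)=I+O(\varepsilon+h)$. For such a net point $s$, Theorem 3 gives
$$\Delta_r(t_+)=F(t_+,s)\,\Delta_r(s)\,F(s,t_+)+\mathcal O_{M'-CR_1},$$
where $F$ is diagonal. Take $s$ near $w(t_+)\pm iR_1$. For each $n\ne n'$, one of the two signs gives
$$\operatorname{Re}\,i\int_s^{t_+}(V_n-V_{n'})\ge R_1/C,$$
because the leading coefficients of $V_n$ and $V_{n'}$ are real and distinct. So $\Delta_r(t_+)$ is diagonal up to $\mathcal O_{M+1}$. The same holds for $\Delta_\ell=G_\ell^{-1}G$ at a real net point $t_-$ far to the left.

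With small indentations, the part of $\mathcal C$ from $t_-$ to $t_+$ has $\ell\le1$. Also $e^{\pm\phi(t;\varepsilon)/h}=\mathcal O_0$ at $t=t_\pm$. Theorem 3 therefore yields
$$\Psi_r^{-1}\Psi_\ell=\Delta_+\,\xi(T(\mathcal C))\,\Delta_-^{-1}+\mathcal O_{M+1},$$
with diagonal matrices $\Delta_\pm=I+O(\varepsilon+h)$. The finitely many terms of $T(\mathcal C)$ with $\operatorname{Re}Z>M$ contribute $O(e^{-M/h})$. The final formula involves only finitely many germs, so it holds on a square $(0,\varepsilon_0]^2$. This is (2.6). ∎

### 5.2 Proof of Theorem 2

*Finiteness.* Setting all $x_{b,l}=0$ and all $q_b=1$ turns $\mathbf S$ into $I$, so $\gamma_{jj}=0$.

Let $k\ne j$. Set all $q_b=1$, and set all initial multipliers to zero except those of type $j\to k$. This is compatible with (2.10), and one free variable remains at each zero of $V_k-V_j$. All new multipliers vanish. The coefficient of each remaining variable in $\mathbf s_{kj}$ is, up to sign, the intersection number of $\mathcal C$ with the line formed by the two curves of type $j\to k$ from that zero.

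These lines are the Lefschetz thimbles of the polynomial $e^{-i\theta}(\phi_k-\phi_j)$. By Morse theory they generate the first homology of $\mathbb C$ relative to the $d+1$ sectors where its real part is large and positive. The central directions of these sectors are equally spaced and not real, so they occur on both sides of $\mathcal C$. Some thimble therefore joins the two sides. Thus $\mathbf s_{kj}\ne0$ and $\gamma_{kj}<\infty$.

*The formula.* Apply Theorem 1 with $M=\gamma_{kj}+1$. Only finitely many degrees occur. Consider the terms outside $\mathcal L_{kj}$, and the effect of the errors $O(e^{-\eta/h})$ in (2.7) on the terms in $\mathcal L_{kj}$. All of them are $\mathcal O_\lambda$ for some $\lambda>\gamma_{kj}$. This gives (2.11).

*Sharpness.* Let $\varepsilon=\sqrt h$, and let $W$ have zero diagonal. Then $\nu_b=\nu_b^0+O(\sqrt h)$, and $(Z_b(\varepsilon)-Z_b)/h$ converges. The modulus of the prefactor in (2.11) has a positive limit. By (2.8), the term with index $\mathbf n$ is
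$$\big(C_{\mathbf n}+o(1)\big)\,h^{\mathbf n\cdot\nu^0}e^{-\mathbf n\cdot Z/h}.$$
Here $C_{\mathbf n}\ne0$, provided that no $\nu_b^0$ is an integer and $\Omega_{\mathbf n}(e^{2\pi i\nu^0})\ne0$.

Each pair of levels has $d$ crossing points. By interpolation, $W\mapsto\nu^0$ maps the complex off-diagonal polynomials of degree at most $d$ onto $\mathbb C^B$. The Hermitian ones are a real form of this space, and a nonzero entire function vanishes only on a null set of a real form. So for almost every $W$, all $C_{\mathbf n}$ with $\mathbf n\in\mathcal L_{kj}$ are nonzero and the numbers $\mathbf n\cdot\nu^0$ are distinct.

Let $\varkappa/2$ be the least of their real parts. After division by $h^{\varkappa/2}e^{-\gamma_{kj}/h}$, and with $u=\log(1/h)$, the sum becomes
$$\sum_{\operatorname{Re}\mathbf n\cdot\nu^0=\varkappa/2}C_{\mathbf n}\exp\big(-iu\operatorname{Im}\mathbf n\cdot\nu^0-ie^u\operatorname{Im}\mathbf n\cdot Z\big)+o(1).$$
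It is bounded, and its mean square in $u$ is $\sum|C_{\mathbf n}|^2>0$. This proves (2.12). ∎

### 5.3 Verification of Example 2.6

Take $|\theta|\ll a$. Every term of $\mathbf s_{31}$ contains the multiplier of a curve of type $1\to3$ or $2\to3$ that meets $\mathbb R$. Suppose such a curve arrives with weight at most $2/3$, so that $|A|\le2/3+O(a^2)$.

Trace it back through the parents whose type ends in $3$. This gives a path that starts at $\pm i$ or near $\pm i\sqrt2$. For $n=1,2$,
$$|V_3-V_n|\ge1-(\operatorname{Im}t)^2-a^2.$$
So the passage from $|\operatorname{Im}t|=1$ to $\mathbb R$ uses at least $2/3-a^2$ of $|A|$. Hence the path starts at $\pm i$, and the other parents have weight $O(a^2)$. These parents have type $1\to2$ or $2\to1$, so they are short initial curves from $a$.

Among the initial curves of type $2\to3$, only the one descending from $i$ comes near $\mathbb R$. It runs along the imaginary axis. Before reaching $\mathbb R$ it meets one initial curve from $a$, namely the ray $\arg(t-a)=5\pi/6+\theta/3$, which has type $1\to2$. The new curve, of type $1\to3$, descends almost vertically and reaches $\mathbb R$ without meeting another such ray.

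Both descending curves arrive with weight $\operatorname{Re}(\phi_2-\phi_3)(i)=2/3$. They arrive to the left of $a$, and so before any factor of weight zero. Hence the only term of $\mathbf s_{31}$ with $\operatorname{Re}Z\le2/3$ is the multiplier $\pm x_{i,l}\,x_{a,l'}$ of the new curve.

Finally, $|dt/dz|$ equals $2^{-1/2}$ at $i$ and $2^{1/3}$ at $a$. For $\varepsilon=h^\rho$ with $\rho>2/3$, formulas (2.7) and (2.9) give
$$|x_{i,l}|\sim\sqrt\pi\,\varepsilon h^{-1/2}e^{-2/(3h)},\qquad|x_{a,l'}|\sim\sqrt3\,6^{1/3}\,\Gamma(4/3)\,\varepsilon h^{-2/3}.$$
Theorem 1 now yields (2.13). ∎

## Appendix A. Jost solutions

Near infinity, $t^{-d}H$ is holomorphic in $(1/t,\varepsilon)$ and has simple eigenvalues. So there is a matrix of eigenvectors $\Xi=I+O(\varepsilon)$, with $\Xi'=O(\varepsilon t^{-2})$ and with columns $e_j(\varepsilon)$ at infinity.

Solve (3.2) on a real half-line, with all base points at $-\infty$ for $\bullet=\ell$ and at $+\infty$ for $\bullet=r$. The exponential has modulus one. We obtain solutions $\Psi_\bullet=G_\bullet e^{-\phi(t;\varepsilon)/h}$, where $G_\bullet=\Xi g=I+O(\varepsilon)$ and $g\to I$. Up to the constant factors given in Section 5.1, their columns are the Jost solutions.

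**Lemma A.1.** *Let $w=t^{d+1}$ near the relevant end of $\mathbb R$, and fix $R_1$. If $|\operatorname{Im}w|\le2R_1$ and $|\operatorname{Re}w|$ is large enough, then $G_\bullet^{\pm1}=\mathcal O_{-1}$.*

*Proof.* With derivatives taken in $w$,
$$g'=-h^{-1}[\phi',g]-\Xi^{-1}\Xi'g.$$
Here $\phi'$ is bounded and $\Xi'\to0$. Integrating vertically at fixed $(\varepsilon,h)$ shows that $g\to I$ along every horizontal line.

The function $-i\phi_n'$ is a convergent series in $1/t$ with real coefficients. Therefore $\operatorname{Re}\phi_n'=O(R_1|w|^{-1-1/(d+1)})$, uniformly in small $\varepsilon$. Far enough out, the integral of $\max_n|\operatorname{Re}\phi_n'|$ along the horizontal half-line is less than $1/2$. Gronwall's inequality for the Hilbert–Schmidt norm gives $\|g^{\pm1}\|\le Ce^{1/h}$. ∎

## Appendix B. The Stokes graph

We prove Proposition 2.2.

*Exceptional angles.* Let $\mathcal P$ be the countable group of numbers $i\sum_n\int_{\mathfrak c_n}V_n\,dt$ with $\mathfrak c_n\in H_1(X,B;\mathbb Z)$. We exclude the angles for which $\mathcal P$ meets $e^{i\theta}\mathbb R_{>0}$.

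By induction on the two rules, the action at a point $t$ of a Stokes curve of type $j\to k$ has the form
$$A=i\sum_n\int_{\mathfrak c_n}V_n\,dt,\qquad\partial\mathfrak c_n=(\delta_{nk}-\delta_{nj})\,t\ \text{ modulo }B.\tag{B.1}$$
Hence no curve reaches $B$ with positive weight. Curves of types $j\to k$ and $k\to j$ never meet outside $B$, since the sum of their actions would lie in $\mathcal P$. By (3.1) and completeness, the parts of weight at most $M$ stay in a compact subset of $X$.

By Condition 1, each $V_k-V_j$ has a zero in $X$. By Condition 2, the quotient of two such differences, for different pairs, is not constant. It is therefore real only on finitely many analytic arcs. Each of these arcs is a curve of a given type for at most one $\theta$, and we exclude these angles too. Then compact arcs of Stokes curves of different types meet in finitely many points outside $B$. We choose the direction of the cuts so that no cut shares an arc with a Stokes curve or is tangent at its origin to an initial curve.

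*Finiteness.* Choose $\delta_0$ so small that the initial arcs of weight less than $\delta_0$ are disjoint outside $B$ and meet no cut outside $B$. The second rule then produces no curve of weight less than $\delta_0$.

Let $\vartheta$ be a smooth closed one-form on $X$ that vanishes on fixed small discs around the points of $B$. Along the curves of weight at most $M$, (3.1) bounds $|\vartheta|$ by a constant times $d\operatorname{Re}A$. Chains and weights both add under the second rule. So the chains in (B.1) satisfy
$$\Big|\int_{\mathfrak c_n}\vartheta\Big|\le C_{\vartheta,M}\operatorname{Re}A.$$
Finitely many such forms give coordinates on $H_1(X,B;\mathbb R)$.

Suppose that $t$ lies in the small disc around $b$, and close the chains by the segment from $t$ to $b$. By the last estimate, only finitely many classes arise. Thus $A=A_0+O(|t-b|)$, where $A_0$ ranges over a finite subset of $\mathcal P$. Its nonzero elements have positive distance from $e^{i\theta}\mathbb R_{\ge0}$. If $t$ is close enough to $b$, we conclude that $A_0=0$ and that the weight is less than $\delta_0$. So some neighborhood of $B$, depending on $M$, contains only initial arcs.

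Outside this neighborhood all weights have a positive lower bound. Hence only finitely many generations have weight at most $M$. Each generation has finitely many intersection points, and so finitely many curves. Therefore $\mathcal W_M$ is a finite graph. Each edge other than a cut has one type and carries finitely many actions.

*Multipliers.* Let $t\notin B$ be a vertex. The pairs (type, action) present at $t$ are closed under the second rule, up to weight $M$, and their types contain no cycle. So the product of the transfer matrices around $t$ has diagonal entries $1$. A cut through $t$ only conjugates some of the factors.

Every off-diagonal homogeneous term of weight less than $M$ belongs to a pair present at $t$. Up to invertible factors from a cut, it equals the outgoing multiplier of that pair, minus the incoming one if there is one, plus an integer polynomial in multipliers of smaller weight. Setting it equal to zero determines the outgoing multiplier, with the right action.

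Order the finitely many triples (vertex, type, action) by weight. The incoming multiplier was determined at an earlier vertex, with smaller weight, so this induction determines all multipliers uniquely. Each equation involves only multipliers determined at smaller weights, so the result does not depend on $M$. ∎
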